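\documentclass[aps,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newtheorem{lem}{Lemma}
\newtheorem{trm}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal amplification of Santha-Vazirani sources with any Bell violation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Bell violation needed to amplify a Santha-Vazirani source does not depend on its bias. Two devices with any violation of the CHSH inequality turn a public source of any bias $\epsilon<\frac12$ into private, almost uniform bits, at the rate achievable with a perfect seed. The same holds for every nonlocal quantum behavior. In earlier protocols with a fixed number of devices the tolerated noise vanished as $\epsilon\to\frac12$. We also find what the bias does cost. Let $\beta$ be the probability that local devices pass a CHSH test with uniform settings. For $\epsilon\geq0.21$ we generate a bit with error $O(\beta^h)$, where $h=-\log_2(\frac12+\epsilon)$, and we prove that no protocol for the same noisy devices is better by more than a constant factor. Security holds against quantum side information and devices with memory, and a polynomial-time version has the same error exponent.
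\end{abstract}

\maketitle

\section{Introduction}

A Bell experiment can certify randomness without any trust in the apparatus, but it needs random settings to do so. Randomness amplification \cite{CR} breaks this circle. It starts from bits that are only slightly unpredictable and ends with bits that are almost perfect. This paper asks how good the Bell experiment has to be. We begin with the model of weak randomness.

A source emits bits $\vec x=x_1,\dots,x_n$, which may depend on one another and on a classical variable $e$ known to an eavesdropper. It is called $\epsilon$-free, or a Santha-Vazirani source of bias $\epsilon<\frac12$, if for all $i$
\begin{equation}\label{sv}
\tfrac12-\epsilon\leq P(x_i=0|x_1,\dots,x_{i-1},e)\leq\tfrac12+\epsilon .
\end{equation}
Throughout we write
\begin{equation}
p=\tfrac12-\epsilon,\qquad q=\tfrac12+\epsilon,\qquad h=-\log_2 q .
\end{equation}
Thus $h\in(0,1]$ is the guaranteed min-entropy per bit.

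No classical processing yields a bit with a smaller bias \cite{SV}. Colbeck and Renner \cite{CR} showed that quantum devices do, for small $\epsilon$, and Gallego \emph{et al.} \cite{Gallego} reached every $\epsilon$ with many devices. Mironowicz, Gallego and Paw{\l}owski \cite{MGP} gave a noise-tolerant protocol with three reusable quantum devices, based on the Mermin inequality. There are also protocols with four and with two no-signalling devices \cite{Brandao,Ram}. The strongest result we know in the quantum setting is due to Kessler and Arnon-Friedman \cite{KAF}. They amplify any public source into private bits with two devices, a nonzero rate and exponentially small error. See \cite{Foreman} for a practical three-device protocol.

All these protocols tolerate less noise as the source gets worse. In \cite{MGP} the probability of losing a round must be below $p^2$. In \cite{KAF} the devices must violate a measurement dependent locality inequality \cite{Putz}, which forces three of their probabilities to be $O(p^2)$. The experiment \cite{Kulikov}, which follows \cite{KAF}, had a CHSH value of $2.27$ and could tolerate $\epsilon=0.0075$. The protocol of Chung, Shi and Wu \cite{CSW} tolerates constant noise, even for more general sources, but its number of devices grows as the error decreases.

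Ref.~\cite{MGP} ends by asking for the lowest Bell violation that amplifies a given source, and for more efficient protocols. We prove the following.
\begin{itemize}
\item Every violation suffices, for every $\epsilon<\frac12$. A quantum behavior can be used for amplification if and only if it is nonlocal (Theorem~\ref{t:all}).
\item The optimal number of output bits per round is the same as with a perfect seed (Theorem~\ref{t:transfer}).
\item The price of the bias is paid in the error. For CHSH devices and $\epsilon>\frac1{\sqrt2}-\frac12$ we determine the optimal error up to a constant factor, for every number of rounds (Theorems~\ref{t:main} and \ref{t:lower}).
\end{itemize}

Our protocol passes the source through a deterministic condenser before choosing the settings. The idea that condensed Santha-Vazirani bits can replace perfect ones in a protocol with small failure probability is due to Doron, Moshkovitz, Oh and Zuckerman \cite{DMOZ}; see also \cite{GP,GLZ}. We are not aware of an earlier application to Bell tests. The condensers of \cite{DMOZ,GLZ} would be enough for the first two results. For the third we prove a condenser bound that is sharp up to an absolute constant, a collision bound for CHSH devices against quantum side information, and a matching attack on all protocols.

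\section{The task of randomness amplification}

The user has no randomness other than the source. A protocol is therefore a deterministic procedure. It reads a bounded number of source bits, exchanges inputs and outputs with the devices, and either aborts or returns a string $y$ of $M\geq1$ bits.

\subsection{Nonlocal games with biased inputs}

In the CHSH game \cite{CHSH} two devices receive bits $a,b$, answer with bits $A,B$, and win if $A\oplus B=ab$. With uniform inputs local devices win with probability at most $\frac34$. This remains true in a sequence of rounds with memory, and the largest probability that they win at least $k$ of $N$ rounds is \cite{EW}
\begin{equation}\label{beta}
\beta=\Pr[\Bin(N,\tfrac34)\geq k],
\end{equation}
where $\Bin$ denotes a binomial random variable.

Now let $a$ and $b$ be two consecutive bits of the source. There is a deterministic strategy that loses on a single pair of inputs, and the source can give this pair probability $p^2$. The same attack works for the Mermin game. It is the reason why \cite{MGP} turned to a game that quantum devices win with certainty. That paper also observed that for
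\begin{equation}
\epsilon>\epsilon_c=\tfrac1{\sqrt2}-\tfrac12\approx0.207
\end{equation}
quantum devices have no advantage at all in the biased CHSH game.

The attack relies on the settings being the source bits themselves. Whatever function is used to compute the settings, the source can bias any one of them \cite{SV}. It does not follow that it can bias a constant fraction of them together, and we will see that this can be prevented.

\subsection{Notation and assumptions}

The source and the devices are placed in a shielded laboratory. The eavesdropper may have built all of them, and she keeps a quantum system $E$ entangled with the devices. We make the two assumptions of \cite{MGP}.
\begin{itemize}
\item[i)] \emph{Markov condition.} Given $e$, the initial state of the devices and $E$ is independent of $\vec x$. During the protocol the devices learn about $\vec x$ only through their inputs, which they receive one round at a time.
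\item[ii)] \emph{Quantum behavior.} In each round the devices measure separate parts of a quantum state, of arbitrary finite dimension. They have quantum memory, and between rounds they may perform any joint operation. They do not interact with $E$.
\end{itemize}
As in \cite{KAF}, the source is public, in the sense that the eavesdropper learns all of $\vec x$.

For fixed $e$ and $\vec x$, let $\rho_{YE}$ be the state of the output and $E$ on the event that the protocol accepts. Its trace is the probability of that event. Put
\begin{equation}\label{phi}
\varphi_e(\vec x)=\tfrac12\big\|\rho_{YE}-2^{-M}\mathbb I\otimes\rho_E\big\|_1\in[0,1].
\end{equation}
The \emph{soundness error} $\delta$ is the supremum of $\sum_{\vec x,e}P(\vec x,e)\varphi_e(\vec x)$ over all $\epsilon$-free sources and all devices. This is the usual trace-distance criterion, with $\vec x$ and $e$ included in the side information. It is enough to bound the average for each $e$ separately, so we fix $e$ and omit it. The \emph{abort probability} $\eta$ refers to specified honest devices and the worst $\epsilon$-free source. The case $\epsilon=0$ is that of a perfect public seed.

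We write $\E$ for expectation, and $\langle\cdot\rangle$ for the average over a uniformly distributed string.

\subsection{Sketch of the protocol and proof}

The user computes a string $s=f(\vec x)$ and treats it as a perfect seed. It supplies the settings of a Bell test and the hash function applied to the outcomes. The string $s$ is far from uniform, but we need only that it rarely falls into a given small set. In Sec.~\ref{s:f} we find $f$ such that every set of density $\mu$ is hit with probability at most $6\mu^h$.

In Sec.~\ref{s:coll} we show that a uniform seed gives $\langle\varphi^2\rangle\leq2^{M-2}\beta$. The seeds on which the devices cheat successfully therefore have density $O(\beta)$ when $M$ is fixed, and the source finds them with probability $O(\beta^h)$. Conversely, deterministic devices pass any test on a fraction $\beta$ of the source strings, and a suitable source raises this fraction to $\beta^h$.

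\section{Choosing the settings}\label{s:f}

An $\epsilon$-free source can give probability $q^t=(2^{-t})^h$ to a prescribed value of $t$ bits. More generally it can raise any event of density $\mu$ to probability $\mu^h$ (Lemma~\ref{l:boost} in Appendix C). For a well chosen $f$ it can do essentially nothing more.

\begin{lem}\label{l:f}
Let $0\leq\epsilon<\frac12$, $m\geq1$ and
\begin{equation}\label{n}
n=\big\lceil\big(m+\log_2(m+1)+2\big)/h\big\rceil .
\end{equation}
There is $f:\{0,1\}^n\to\{0,1\}^m$ such that for every $\epsilon$-free source and every $T\subseteq\{0,1\}^m$
\begin{equation}\label{cond}
\Pr[f(\vec x)\in T]\leq6\,\big(|T|/2^m\big)^h .
\end{equation}
\end{lem}

The proof is in Appendix A. The closest earlier statement is the existential theorem of Goodman, Li and Zuckerman \cite{GLZ}. When its block length is tuned to one size of $T$, it gives the exponent $h$ up to lower-order terms. In Lemma~\ref{l:f} one function serves all sizes, and the loss is an absolute constant.

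We will apply (\ref{cond}) to functions of the seed.

\begin{lem}\label{l:moments}
Let $s=f(\vec x)$ be as in Lemma~\ref{l:f}, and let $\psi\geq0$ be a function on $\{0,1\}^m$.
\begin{itemize}
\item[(a)] If $\psi\leq1$, then $\E\psi(s)\leq6\langle\psi\rangle^h$.
\item[(b)] If $\psi\leq1$ and $h<\frac12$, then $\E\psi(s)\leq\frac{6}{1-2h}\langle\psi^2\rangle^h$.
\item[(c)] If $r=(1+\gamma)/h$ with $\gamma>0$, then
$\E\psi(s)\leq(1+6/\gamma)\langle\psi^r\rangle^{1/r}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\mu(u)$ be the density of the set $\{\psi>u\}$. By (\ref{cond}),
\[
\E\psi(s)\leq\int_0^\infty\min\{1,6\mu(u)^h\}\,du .
\]
In (a) and (b) the integral runs over $[0,1]$. For (a) use Jensen's inequality and $\int\mu(u)\,du=\langle\psi\rangle$. For (b) insert $\mu(u)\leq\langle\psi^2\rangle/u^2$. For (c) scale $\psi$ so that $\langle\psi^r\rangle=1$. Then $\mu(u)\leq u^{-r}$, and the integral is at most $1+6\int_1^\infty u^{-1-\gamma}du=1+6/\gamma$.
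\end{proof}

The condition $h<\frac12$ is the same as $\epsilon>\epsilon_c$. Part (b) thus applies exactly where the biased CHSH game is useless.

\section{Bounding the randomness}\label{s:coll}

We now take the settings to be uniform. Leftover hashing reduces security to a bound on the collision probability of the outcomes. The next lemma shows that, in this measure, CHSH devices do no better than local ones. The operators in it will be rescaled conditional states of $E$.

\begin{lem}\label{l:round}
Let $R_{AB|ab}$, for $a,b,A,B\in\{0,1\}$, be positive semidefinite operators. Suppose that $R'_{A|a}=\sum_BR_{AB|ab}$ does not depend on $b$ and that $R''_{B|b}=\sum_AR_{AB|ab}$ does not depend on $a$, and let $R=\sum_{A,B}R_{AB|ab}$. Let $G$ equal $G_1$ if $A\oplus B=ab$ and $G_0$ otherwise, where $G_1\geq G_0\geq0$. Then
\begin{equation}\label{round}
\frac14\sum_{a,b,A,B}G\,\tr R_{AB|ab}^2\leq\frac{3G_1+G_0}{4}\,\tr R^2 .
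\end{equation}
\end{lem}
\begin{proof}
Give the deterministic strategy with answers $A_0,A_1,B_0,B_1$ the weight
\[
\tr\big(R_{A_0B_0|00}\,R_{A_1B_1|11}\big)\geq0 .
\]
The weights sum to $\tr R^2$. The total weight of the strategies that answer $A,B$ to the inputs $ab=00,11,01,10$ is, respectively,
\begin{gather*}
\tr(R_{AB|00}R),\qquad \tr(R\,R_{AB|11}),\\
\tr(R'_{A|0}R''_{B|1}),\qquad\tr(R''_{B|0}R'_{A|1}).
\end{gather*}
In each case both factors dominate $R_{AB|ab}$, so the trace is at least $\tr R_{AB|ab}^2$. The left side of (\ref{round}) is therefore at most the weighted sum, over strategies, of their average value of $G$. Each strategy wins on at most three of the four inputs.
\end{proof}

Building a local model from two copies of a system is familiar from symmetric extensions \cite{TDS}. The bound (\ref{round}) is homogeneous, so it can be chained over the rounds in the manner of quantum probability estimation \cite{ZFK}. In Appendix B this gives
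\begin{equation}\label{second}
\langle\varphi^2\rangle\leq2^{M-2}\beta
\end{equation}
for the protocol that we describe next.

\section{Full randomness amplification protocol}

Choose the number of rounds $N$, a threshold $k\leq N$ and the output length $M$. Put $m=4N+M-1$, and take $n$ and $f$ from Lemma~\ref{l:f}. The function $f$ is public.
\begin{enumerate}
\item Draw $n$ bits from the source and compute $s=f(\vec x)$.
\item Use the first $2N$ bits of $s$ as the settings of $N$ rounds of the CHSH game. Collect the outcomes in a string $o\in\{0,1\}^{2N}$.
\item Abort if fewer than $k$ rounds were won.
\item Use the remaining $2N+M-1$ bits of $s$ to fill an $M\times2N$ Toeplitz matrix $\Gamma$. Output $y=\Gamma o$ modulo 2.
\end{enumerate}

\begin{trm}\label{t:main}
For $\epsilon_c<\epsilon<\frac12$ the soundness error of the protocol satisfies
\begin{equation}\label{main}
\delta\leq\frac{6}{1-2h}\,\big(2^{M-2}\beta\big)^h ,
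\end{equation}
with $\beta$ given by (\ref{beta}). Devices that win each round with probability at least $\omega$, whatever the settings and the history, are accepted with probability at least $\Pr[\Bin(N,\omega)\geq k]$.
\end{trm}
\begin{proof}
See Appendix B.
\end{proof}

A source with $\epsilon\leq\epsilon_c$ is also $\epsilon'$-free for any $\epsilon'>\epsilon_c$, so the theorem covers all sources. Let $\frac34<\omega'<\omega$ and $k=\lceil\omega'N\rceil$. By the Chernoff bound $\eta$ is exponentially small in $N$ and $\beta\leq2^{-ND(\omega')}$, where
\[
D(w)=w\log_2\frac{w}{3/4}+(1-w)\log_2\frac{1-w}{1/4}.
\]
So for any $\omega>\frac34$ and any $\epsilon$ we get a linear number of bits with exponentially small error.

To see that (\ref{main}) is optimal, consider the standard model of noisy CHSH devices. An \emph{isotropic box} with parameter $\omega$ returns a uniform bit $A$ and $B=A\oplus ab\oplus Z$, where $Z=0$ with probability $\omega$, independently of everything else. A Werner state of visibility $v$ gives such a box with $\omega=\frac12+\frac{v}{2\sqrt2}$.

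\begin{trm}\label{t:lower}
Let $0\leq\epsilon<\frac12$ and $\frac34<\omega<1$. Consider any protocol, adaptive or not, that uses two devices with binary inputs and outputs for at most $N$ rounds. Suppose that with a uniform source it accepts isotropic boxes of parameter $\omega$ with probability at least $\Pr[\Bin(N,\omega)\geq k]$. Then its soundness error for $\epsilon$-free sources satisfies
\begin{equation}
\delta\geq(1-2^{-M})\,\beta^h .
\end{equation}
\end{trm}
\begin{proof}
See Appendix C.
\end{proof}

For one output bit the two bounds differ by the factor $12q/(1-2h)$. It does not depend on $N$, $k$ or $\omega$, and it is below $27$ for all $\epsilon\geq0.3$.

The two theorems also give the exact error exponent. Fix an allowed abort probability in $(0,1)$ and let $M=o(N)$. Take $k=\omega N-N^{2/3}$ in Theorem~\ref{t:main} and $k=\omega N+N^{2/3}$ in Theorem~\ref{t:lower}, rounded to integers. In both cases $\beta=2^{-ND(\omega)+o(N)}$. Hence for $\epsilon>\epsilon_c$ the best possible error is
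\begin{equation}\label{exponent}
\delta_{\rm opt}=2^{-hND(\omega)+o(N)} .
\end{equation}
The exponent is the min-entropy rate of the source times the statistical strength \cite{DGG} of the Bell test. For $\epsilon\leq\epsilon_c$ our bounds place the exponent between $D(\omega)/2$ and $hD(\omega)$.

Longer outputs are covered by a general statement.

\begin{trm}\label{t:transfer}
Suppose that a protocol with a perfect public seed of $m$ bits has soundness error $\delta_0$ and abort probability $\eta_0$. Run it with the seed $f(\vec x)$, computed from the $n$ bits (\ref{n}) of an $\epsilon$-free source. Then
\[
\delta\leq6\delta_0^h,\qquad\eta\leq6\eta_0^h .
\]
In particular, for any honest devices, the supremum of the rates $M/N$ achievable with vanishing $\delta$ and $\eta$ is the same for all $\epsilon\in[0,\frac12)$.
\end{trm}
\begin{proof}
By the Markov condition, the distance (\ref{phi}) and the probability of aborting depend on $\vec x$ only through $s$. Apply Lemma~\ref{l:moments}(a) to both. This shows that every rate achievable at $\epsilon=0$ is achievable at $\epsilon$. The converse holds because a uniform source is $\epsilon$-free.
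\end{proof}

For example, take steps 2--4 with a uniform $s$ and $k=\lceil\omega'N\rceil$. Entropy accumulation \cite{DFR,ARV} and leftover hashing show that the soundness error is exponentially small at every fixed rate below
\begin{equation}\label{rate}
1-H_2\Big(\tfrac12+\tfrac12\sqrt{16\omega'(\omega'-1)+3}\Big),
\end{equation}
where $H_2$ is the binary entropy. By Theorem~\ref{t:transfer} our protocol reaches the same rates for every $\epsilon$. Moreover $n\approx m/h$, so a protocol whose output is much longer than its seed, such as that of \cite{MS16}, keeps this property. Its ratio of generated bits to source bits is unbounded.

Finally, CHSH plays no special role in the noise threshold. A \emph{behavior} is a conditional distribution $P(\vec A|\vec a)$ for any fixed number of devices with finitely many settings and outcomes. Honest devices produce it independently in each round.

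\begin{trm}\label{t:all}
Let $0\leq\epsilon<\frac12$. For every nonlocal quantum behavior there are constants $\nu,c>0$ and, for all large $N$, a protocol with $N$ rounds and $M=\lfloor\nu N\rfloor$ such that $\delta,\eta\leq2^{-cN}$. For a local behavior every protocol has $\delta\geq(1-\eta)/2$.
\end{trm}
\begin{proof}
See Appendix D.
\end{proof}

In particular, the three devices of \cite{MGP} need only win the unbiased Mermin game with probability above $\frac34$, however weak the source is.

Lemma~\ref{l:f} proves only that $f$ exists. In Appendix E we replace $f$ by a short table applied to consecutive blocks of the source. For fixed $\epsilon$ the protocol then runs in deterministic polynomial time and reads $O(N)$ source bits. It retains (\ref{exponent}), (\ref{rate}) and Theorem~\ref{t:all}.

\section{Conclusions}

We have shown that a Santha-Vazirani source can be amplified with the same noisy devices, and at the same rate, as a perfect seed can be used to generate randomness. The lowest sufficient Bell violation is the local bound itself. For CHSH devices and $\epsilon>\epsilon_c$, the whole effect of the bias on the optimal error is to replace the local passing probability $\beta$ by $\beta^h$, up to a constant factor.

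Two limitations should be kept in mind. First, the settings are computed from stored source bits. The devices must therefore be shielded from those bits, as the Markov condition demands, and our results do not concern experiments in which each setting is created at the last moment at its own station. This is also why they do not contradict the single-round bounds of \cite{Putz}. Second, the tables of Appendix E are far too large for practical use.

Several questions remain. Is there a function satisfying (\ref{cond}), perhaps with a larger constant, that can be evaluated quickly at realistic sizes? What is the optimal error exponent for $\epsilon\leq\epsilon_c$, and at positive output rates?

\begin{widetext}

\section*{Appendix A: Proof of Lemma \ref{l:f}}

For $g:\{0,1\}^j\to\{0,1\}$ let $V(g)$ be the maximum of $\E g(\vec x)$ over $\epsilon$-free sources of $j$ bits. Let $g_0$ and $g_1$ be the functions obtained by fixing the first bit. The source that follows each value of that bit can be chosen freely, and the probability of the bit enters linearly. Hence
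\begin{equation}\label{rec}
V(g)=\max\big\{qV(g_0)+pV(g_1),\ pV(g_0)+qV(g_1)\big\}.
\end{equation}
In particular, the maximum is attained by a source in which the two values of each bit have conditional probabilities $q$ and $p$, in some order.

Choose $f$ uniformly at random. Fix $t\in\{1,\dots,m\}$ and a set $T$ of size $2^{m-t}$. Note that $t\leq n$. The indicator of $f(\vec x)\in T$ is a random function whose values are independent and equal to 1 with probability $2^{-t}$. For such a function $g$ on $t+j$ bits, define
\[
U_j=q^{-t}V(g),\qquad\Lambda_j(\lambda)=\frac1\lambda\ln\E\exp(\lambda U_j)\quad(\lambda>0),
\]
where the expectation is over $g$. By Jensen's inequality $\Lambda_j$ is nondecreasing in $\lambda$. We need a tail bound for $U_{n-t}$. Put $\kappa=p/q\leq1$ and $\lambda_j=q^{-j}/\kappa$.

\emph{The last $t$ bits.} Under an optimal source on $t$ bits, one string has probability $q^t$ and every other string has probability at most $\kappa q^t$. If $g$ takes the value 1 at $J$ points, it follows that $U_0\leq1-\kappa+\kappa J$. This also holds for $J=0$. Since $J$ is distributed as $\Bin(2^t,2^{-t})$, we have $\ln\E\exp(J)\leq\exp(1)-1<1.72$. Therefore
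\[
\Lambda_0(\lambda_0)\leq1-\kappa+1.72\,\kappa\leq1.72 .
\]

\emph{The earlier bits.} By (\ref{rec}), $U_{j+1}$ is distributed as $\max\{qU+pU',\,pU+qU'\}$, where $U$ and $U'$ are independent copies of $U_j$. The exponential of a maximum is at most the sum of the two exponentials, so
\[
\Lambda_{j+1}(\lambda)\leq\frac{\ln2}{\lambda}+q\Lambda_j(q\lambda)+p\Lambda_j(p\lambda)\leq\frac{\ln2}{\lambda}+\Lambda_j(q\lambda).
\]
We apply this with $\lambda=\lambda_{j+1}$, for which $q\lambda=\lambda_j$, and sum over $j$. For every $j$ we obtain
\[
\Lambda_j(\lambda_j)\leq1.72+\kappa\ln2\sum_{i\geq1}q^i=1.72+\ln2<2.5 .
\]
Markov's inequality now gives $\Pr[U_j>3]\leq\exp(-\lambda_j/2)$.

\emph{All sets at once.} From (\ref{n}) and $h\leq1$ we get $\lambda_{n-t}\geq2^{hn-ht}\geq4(m+1)2^{m-t}$. The number of sets of size $2^{m-t}$ is
\[
\binom{2^m}{2^{m-t}}\leq\exp\big((1+t\ln2)\,2^{m-t}\big)\leq\exp\big((m+1)\,2^{m-t}\big).
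\]
So the probability that $U_{n-t}>3$ for some set of this size is at most $\exp(-(m+1))$. The sum over the $m$ values of $t$ is below 1. Hence there is an $f$ such that, for all $t$ and all $\epsilon$-free sources,
\begin{equation}\label{dyadic}
\Pr[f(\vec x)\in T]\leq3q^t\qquad\text{whenever }|T|=2^{m-t}.
\end{equation}
For $t=0$ this is trivial. A nonempty set of density $\mu$ is contained in a set of density $2^{-t}$ with $\mu\leq2^{-t}<2\mu$. Its probability is thus at most $3\cdot2^{-ht}\leq3(2\mu)^h\leq6\mu^h$. \rule{0.5em}{0.5em}

\section*{Appendix B: Proof of Theorem \ref{t:main}}

The claim about honest devices holds because their number of wins stochastically dominates $\Bin(N,\omega)$ for every $s$. For soundness we prove (\ref{second}). The bound (\ref{main}) then follows from Lemma~\ref{l:moments}(b), since by the Markov condition $\varphi$ depends on $\vec x$ only through $s$.

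Let $\sigma$ be the initial state of $E$. A \emph{history} $\tau$ of length $j$ lists the settings and outcomes of the first $j$ rounds. Let $\rho_\tau$ be the subnormalized state of $E$ when these settings are used and these outcomes occur. It does not depend on the later settings or on $\Gamma$, and $\rho_\tau\leq\sigma$. With inverses taken on the support of $\sigma$, define
\[
R_\tau=\sigma^{-1/4}\rho_\tau\,\sigma^{-1/4}.
\]
The empty history has $\tr R_\tau^2=\tr\sigma=1$.

\emph{The collision bound.} By assumption ii), the extensions of $\tau$ by one round have
\[
\rho_{\tau,abAB}=\tr_Q\big[(M^a_A\otimes M'^{\,b}_B\otimes\mathbb I)\,\rho^\tau_{QE}\big],
\]
where $Q$ denotes the devices, $\rho^\tau_{QE}$ is the subnormalized state just before the round, and the measurements may depend on $\tau$. The operators $R_{\tau,abAB}$ therefore satisfy the hypotheses of Lemma~\ref{l:round}, with $R=R_\tau$.

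Let $w(\tau)$ be the number of rounds won in $\tau$, and put
\[
F_j(w)=\Pr[w+\Bin(N-j,\tfrac34)\geq k],\qquad
\Phi_j=4^{-j}\sum_{\tau\text{ of length }j}F_j(w(\tau))\,\tr R_\tau^2 .
\]
Each $F_j$ is nondecreasing, and $F_j(w)=\frac34F_{j+1}(w+1)+\frac14F_{j+1}(w)$. Lemma~\ref{l:round} with $G_1=F_{j+1}(w(\tau)+1)$ and $G_0=F_{j+1}(w(\tau))$ gives $\Phi_{j+1}\leq\Phi_j$. Since $\Phi_0=\beta$ and $F_N$ is the indicator of acceptance,
\begin{equation}\label{coll}
4^{-N}\sum_{\tau\text{ accepted}}\tr R_\tau^2\leq\beta .
\end{equation}

\emph{Hashing.} This step is the standard leftover hashing argument \cite{Renner}. We repeat it because we need the second moment. Fix the settings and label the accepted histories by their outcomes $o$. Let $\bar R=\sum_oR_o$ and $\bar R_y=\sum_{o:\Gamma o=y}R_o$, where the sums run over accepted $o$. The operator inside the norm in (\ref{phi}) equals
\[
(\mathbb I\otimes\sigma)^{1/4}\,X\,(\mathbb I\otimes\sigma)^{1/4},\qquad X=\sum_y|y\rangle\langle y|\otimes\big(\bar R_y-2^{-M}\bar R\big).
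\]
H\"older's inequality with exponents $4,2,4$ gives
\[
4\varphi^2\leq2^M\tr X^2=2^M\Big(\sum_y\tr\bar R_y^2-2^{-M}\tr\bar R^2\Big).
\]
For $o\neq o'$ a uniformly random Toeplitz matrix satisfies $\Gamma o=\Gamma o'$ with probability $2^{-M}$. The average of $\sum_y\tr\bar R_y^2$ over $\Gamma$ is therefore
\[
\sum_o\tr R_o^2+2^{-M}\sum_{o\neq o'}\tr(R_oR_{o'})\leq\sum_o\tr R_o^2+2^{-M}\tr\bar R^2 .
\]
Averaging also over the settings, we find
\begin{equation}\label{hash}
\langle\varphi^2\rangle\leq2^{M-2}\Big\langle\sum_{o\text{ accepted}}\tr R_o^2\Big\rangle .
\end{equation}
Together with (\ref{coll}) this is (\ref{second}). \rule{0.5em}{0.5em}

\section*{Appendix C: Bounds on amplification with an arbitrary protocol}

We first bound from below the power of the source to favor an event. Bounds of this kind are known from the study of imperfect sources and coin flipping \cite{Dodis,BEG}. We prove the form that we need.

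\begin{lem}\label{l:boost}
For every $S\subseteq\{0,1\}^n$ of density $\mu$ there is an $\epsilon$-free source with $\Pr[\vec x\in S]\geq\mu^h$.
\end{lem}
\begin{proof}
We use induction on $n$. The case $n=0$ is trivial. Let the two halves of $S$ have densities $u\geq v$. By (\ref{rec}) it suffices to show that $qu^h+pv^h\geq\big(\frac{u+v}2\big)^h$. For $h=1$ or $u=0$ this is an equality. Otherwise scale to $u=1$. Since $2^{-h}=q$, we must show that
\[
\chi(v)=q+pv^h-q(1+v)^h
\]
is nonnegative on $[0,1]$. We have $\chi(0)=\chi(1)=0$ and
\[
\chi'(v)=h(1+v)^{h-1}\big[p\,(1+1/v)^{1-h}-q\big].
\]
The bracket is decreasing in $v$. So $\chi$ first increases and then decreases, and $\chi\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
By adding unused rounds we may assume that there are exactly $N$. Run the protocol with a uniform source and isotropic boxes of parameter $w$. The whole run is determined by $\vec x$, the bits $A_1,\dots,A_N$ and the bits $\vec z=Z_1,\dots,Z_N$. These are independent, and only the distribution $P_w$ of $\vec z$ depends on $w$. The acceptance probability is thus $\sum_{\vec z}P_w(\vec z)\psi(\vec z)$ for some $\psi$ with values in $[0,1]$ that does not depend on $w$.

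We apply the Neyman-Pearson argument. Let $\theta(\vec z)$ be the indicator of at least $k$ wins. The ratio $\ell=P_{3/4}/P_\omega$ decreases with the number of wins. Let $\ell_k$ be its value at $k$ wins. Then $(\psi-\theta)(\ell-\ell_k)\geq0$ everywhere, so
\[
\sum_{\vec z}P_{3/4}\,(\psi-\theta)\geq\ell_k\sum_{\vec z}P_\omega\,(\psi-\theta)\geq0,
\]
where the last step is the hypothesis of the theorem. Hence isotropic boxes of parameter $\frac34$ are accepted with probability at least $\beta$.

Such a box is the uniform mixture of the eight deterministic strategies that win on three of the four inputs. Indeed, each input is lost by exactly two of them, and the family is invariant under flipping all outputs. So some fixed sequence of $N$ deterministic strategies is accepted on a set $S$ of source strings of density at least $\beta$.

The eavesdropper installs this sequence in the devices and uses the source of Lemma~\ref{l:boost}. For $\vec x\in S$ the protocol accepts and its output is a function of $\vec x$, so $\varphi(\vec x)=1-2^{-M}$. This happens with probability at least $\beta^h$.
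\end{proof}

\section*{Appendix D: Proof of Theorem \ref{t:all}}

A local behavior is a mixture of deterministic strategies. The eavesdropper can sample one for each round and record the choices in $e$. The protocol then accepts with probability at least $1-\eta$, and she knows its output. Hence $\delta\geq(1-2^{-M})(1-\eta)\geq(1-\eta)/2$.

Now let the behavior be nonlocal. By Theorem~\ref{t:transfer} it is enough to give a protocol with a perfect seed, a positive rate and exponentially small errors. That nonlocality yields randomness with a perfect seed is known in essence, and the argument by successive measurements below follows an idea of Miller and Shi \cite{MS17}. We give the details for any number $K$ of devices.

By duplicating settings we may assume that each device has $L$ of them, with $L$ a power of 2. Since the local set is a polytope, there is a score $W(\vec A,\vec a)\in[0,1]$ whose mean under uniform settings is at most $w_0$ for all local behaviors and equals $w>w_0$ for the given one. Fix $w'\in(w_0,w)$. The protocol plays $N$ rounds with uniform settings, accepts if the total score is at least $w'N$, and hashes the outcomes with a Toeplitz matrix. It uses $O(N)$ seed bits. Its abort probability is exponentially small by Hoeffding's inequality.

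Define $R_\tau$ as in Appendix B, and write $R_{\vec A|\vec a}$ for the extensions of $R=R_\tau$ by one round. We claim that for all $u>0$
\begin{equation}\label{genround}
L^{-K}\sum_{\vec a,\vec A}(1+u)^{W(\vec A,\vec a)}\,\tr R_{\vec A|\vec a}^2\leq\Big(1+uw_0+\tfrac12(KLu)^2\Big)\tr R^2 .
\end{equation}

To prove this, purify the state before the round and give the purifying system to the first device. Add local ancillas so that all measurements are projective, and let $\Pi_{\vec A|\vec a}$ be the products of the local projectors. Apply $\sigma^{-1/4}$ to $E$, and let $\xi$ be the marginal of the resulting vector on the devices. The two marginals of a vector have the same nonzero eigenvalues. Therefore
\[
\tr R^2=\tr\xi^2,\qquad\tr R_{\vec A|\vec a}^2=\tr\big(\xi\,\Pi_{\vec A|\vec a}\,\xi\,\Pi_{\vec A|\vec a}\big)=:C(\vec A|\vec a).
\]
By homogeneity we may assume $\tr\xi^2=1$. Then $\rho=\xi^2$ is a state, and its behavior $P'(\vec A|\vec a)=\tr(\rho\,\Pi_{\vec A|\vec a})$ satisfies $C\leq P'$. Put $d=1-L^{-K}\sum_{\vec a,\vec A}C(\vec A|\vec a)$.

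Let $\Delta_{i,a}$ be the channel that performs measurement $a$ of device $i$ and forgets the result, and let $d_{i,a}=\|\xi-\Delta_{i,a}\xi\|_2^2$. These channels are orthogonal projections for the Hilbert-Schmidt inner product, and those of different devices commute. So for every $i$
\[
1-\sum_{\vec A}C(\vec A|\vec a)=\big\|\xi-\Delta_{1,a_1}\cdots\Delta_{K,a_K}\xi\big\|_2^2\geq d_{i,a_i},
\qquad\text{and hence}\qquad\frac1L\sum_ad_{i,a}\leq d .
\]
The channel $\Delta_{i,a}$ is the average of $X\mapsto OXO$, where the unitary $O$ is the sum of the projectors of that measurement with independent random signs. The average of $\|\xi-O\xi O\|_2^2$ is $2d_{i,a}$. For $\zeta=O\xi O$ we have $\xi^2-\zeta^2=\xi(\xi-\zeta)+(\xi-\zeta)\zeta$, so $\|\xi^2-\zeta^2\|_1\leq2\|\xi-\zeta\|_2$. It follows that
\[
\|\rho-\Delta_{i,a}\rho\|_1\leq2\sqrt{2d_{i,a}} .
\]

Let every device perform all its $L$ measurements on $\rho$, one after another. The list of results is a hidden variable, and it defines a local behavior. At the settings $\vec a$ this behavior is obtained by measuring $\Pi_{\vec A|\vec a}$ after the channels $\Delta_{i,a}$ with $a<a_i$ have been applied. Channels contract the trace norm, so by the triangle and Cauchy-Schwarz inequalities its total variation distance from $P'(\cdot|\vec a)$ is at most
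\[
\sum_{i,a}\sqrt{2d_{i,a}}\leq KL\sqrt{2d}.
\]
The mean score of $P'$ is thus at most $w_0+KL\sqrt{2d}$. Using $(1+u)^W\leq1+uW$ and $C\leq P'$, we bound the left side of (\ref{genround}) by
\[
1-d+uw_0+uKL\sqrt{2d}\leq1+uw_0+\tfrac12(KLu)^2 .
\]
This proves the claim.

Apply (\ref{genround}) to each round in turn. On accepted histories the product of the weights $(1+u)^W$ is at least $(1+u)^{w'N}$, so
\[
L^{-KN}\sum_{\tau\text{ accepted}}\tr R_\tau^2\leq\left(\frac{1+uw_0+\frac12(KLu)^2}{(1+u)^{w'}}\right)^{\!N}=:2^{-c_0N}.
\]
Since $w'>w_0$, we have $c_0>0$ for small $u$. By (\ref{hash}), the soundness error with a perfect seed is $\langle\varphi\rangle\leq2^{(M-c_0N)/2}$. Taking $\nu=c_0/2$ completes the proof. \rule{0.5em}{0.5em}

\section*{Appendix E: A polynomial-time protocol}

Fix a rational $\epsilon$ and let $m=O(N)$. Let $f_0:\{0,1\}^{n_0}\to\{0,1\}^{m_0}$ be the function of Lemma~\ref{l:f} for a short output length $m_0$. Apply it to $l=\lceil m/m_0\rceil$ consecutive blocks of the source, obtaining $s_1,\dots,s_l$, and let $s$ consist of the first $m$ of these bits. For $\psi\geq0$ and $r=(1+\gamma)/h$ we claim that
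\begin{equation}\label{tensor}
\E\psi(s)\leq(1+6/\gamma)^l\,\langle\psi^r\rangle^{1/r}.
\end{equation}
Let $\psi_j(s_1,\dots,s_j)$ be the $r$th root of the uniform average of $\psi^r$ over $s_{j+1},\dots,s_l$. Given the earlier blocks, block $j$ is an $\epsilon$-free source. Lemma~\ref{l:moments}(c) therefore gives $\E\psi_j\leq(1+6/\gamma)\,\E\psi_{j-1}$. Since $\psi_l=\psi$ and $\psi_0=\langle\psi^r\rangle^{1/r}$, the claim follows.

Take $m_0=\lceil\log_2\log_2\log_2N\rceil$ and $\gamma=1/m_0$. The prefactor in (\ref{tensor}) is then $2^{o(N)}$, and the protocol reads $ln_0=O(N)$ source bits. For $h<\frac12$ we have $r>2$, so $\langle\varphi^r\rangle\leq\langle\varphi^2\rangle$, and (\ref{second}) gives
\[
\delta\leq2^{o(N)}\big(2^{M-2}\beta\big)^{h/(1+\gamma)} .
\]
As $\gamma\to0$, this has the same exponent as (\ref{main}). For any $h$ we have $r>1$, so the bounds of Theorem~\ref{t:transfer} become $2^{o(N)}\delta_0^{h/(1+\gamma)}$ and $2^{o(N)}\eta_0^{h/(1+\gamma)}$. Exponentially small errors remain exponentially small, which is all that (\ref{rate}) and Theorem~\ref{t:all} require.

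It remains to find $f_0$. Its table has $2^{n_0}=(\log\log N)^{O(1/h)}$ entries. There are $2^{m_02^{n_0}}=N^{o(1)}$ candidate tables and $2^{2^{m_0}}=N^{o(1)}$ sets $T$. For each pair, condition (\ref{dyadic}) can be checked exactly with the recursion (\ref{rec}). An exhaustive search thus takes time $N^{o(1)}$, and the remaining steps of the protocol take polynomial time.

\end{widetext}

\end{document}
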